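# A Direct Proof of the Liang–Kramer Bounds for Relay Broadcast Channels

Claude

*Autonomous unpublished manuscript*

**Abstract**

In a partially cooperative relay broadcast channel (RBC), a source sends common and private messages to two destinations, and the first destination may relay for the second. A short proof is given of the Liang–Kramer inner bound on the capacity region. The rate of the cloud centers is fixed by an explicit formula, and every satellite codeword picks its cloud at random. The encoder and the two decoders then impose one condition each, and these three conditions are exactly the bound. No rate splitting, rate transfer, Fourier–Motzkin elimination, or covering lemma is used. The Liang–Kramer outer bound is obtained by adding three inequalities that come from one telescoping sum. The capacity region of the *semideterministic partially cooperative RBC* follows from the two bounds.

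## 1 Introduction

A relay broadcast channel (RBC) models a downlink whose receivers can help each other. In the partially cooperative RBC of Liang and Veeravalli [2], the help flows only from destination 1 to destination 2. The main results of Liang and Kramer [1] are an inner bound [1, Theorem 2] and an outer bound [1, Theorem 4] for this channel. The two bounds meet when the channel is semideterministic [1, Theorem 8]. The inner bound combines Marton's coding [3] with partial decode-and-forward relaying [4].

The proof of the inner bound in [1] has four stages. A scheme based on mutual covering [5] is analyzed, two binning rates are eliminated, common rate is transferred to the private messages, and the two transferred rates are eliminated. Later simplifications concern the broadcast part of the argument. The proofs in [6, Sec. 8.4] and [7] split the private messages at the outset and then eliminate the auxiliary rates. The stochastic encoder of Yassaee, Aref and Gohari [8] and the Poisson matching lemma of Li and Anantharam [9] shorten the error analysis by removing the covering and packing lemmas. The schemes of Minero and Kim [10] and of [11] avoid explicit rate splitting by letting the encoder choose the cloud center, but they too end with an elimination. To our knowledge, each of these approaches reaches the final region only by projecting a larger system of inequalities.

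In this paper, we give a code whose error analysis yields the inner bound directly. We fix the rate of the cloud centers at

$$S=\max\{R_0,\ I(T;Y_1|X_1),\ I(T,X_1;Y_2)\}$$

and assign each satellite codeword to a random cloud. With this many clouds, the false codewords inside the transmitted cloud impose no constraint beyond the one imposed by the false codewords outside it. Each destination therefore has one decoding constraint. The encoder must find two compatible satellites that picked the same cloud, which gives one more constraint. These three constraints are the theorem, and checking them takes three conditional means.

What we believe to be new is this codebook and the choice of $S$. The freedom to choose the cloud center appears in [10, 11]. The encoder's weighted selection and the first-moment method used to analyze it come from [8], and backward decoding comes from [12]. For the outer bound, we use the auxiliary random variables of [1] and the identity of Csiszár and Körner [13] in its telescoping form [14]. There our contribution is only a shorter arrangement. No result of [1] is assumed.

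Section 2 fixes the model. Section 3 states the two bounds, and Section 4 applies them to semideterministic channels. Section 5 concludes. The bounds are proved in Appendices A and B.

## 2 Channel Model

The channel is memoryless, with finite alphabets and transition law $p(y_1,y_2|x,x_1)$. Here $x$ is the source input, $x_1$ is the relay input, and $y_k$ is the output at destination $k$. The messages $W_0,W_1,W_2$ are independent and uniform on sets $\mathcal W_0,\mathcal W_1,\mathcal W_2$. A code of length $n$ has:

- an encoder that determines $X^n$ from $W=(W_0,W_1,W_2)$;
- relay functions that determine $X_{1m}$ from $Y_1^{m-1}$, for $1\le m\le n$;
- for $k=1,2$, a decoder that estimates $(W_0,W_k)$ from $Y_k^n$.

A triple $(R_0,R_1,R_2)$ is *achievable* if there are codes with $n\to\infty$, vanishing average error probability, and $\frac1n\log|\mathcal W_k|\to R_k$ for $k=0,1,2$. The *capacity region* $\mathcal C$ is the closure of the achievable set. Rates are nonnegative, logarithms are to base 2, auxiliary random variables are finite, and $[M]=\{1,\dots,M\}$.

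Besides elementary probability and entropy inequalities, we use three standard results.

- *Fano's inequality* [15]: for codes as above, $H(W_0,W_k|Y_k^n)=o(n)$.
- *Shannon's coding theorem* [15]: every rate below $\max_{p(x)}I(X;Y)$ is achievable on a point-to-point channel $p(y|x)$, for all large lengths.
- *Carathéodory's theorem*: a convex combination of points of $\mathbb R^d$ is a convex combination of at most $d+1$ of them.

## 3 Bounds for Partially Cooperative RBCs

For a distribution $p(x_1,t,u_1,u_2,x)\,p(y_1,y_2|x,x_1)$, write $V=(X_1,T)$ and

$$a_1=I(T;Y_1|X_1),\quad a_2=I(V;Y_2),\quad b_k=I(U_k;Y_k|V),\quad c=I(U_1;U_2|V).$$

Thus $a_1+b_1=I(T,U_1;Y_1|X_1)$ and $a_2+b_2=I(T,X_1,U_2;Y_2)$.

**Theorem 1** ([1, Theorem 2])**.** *For every such distribution, $\mathcal C$ contains all triples that satisfy*

$$R_0+R_k<a_k+b_k,\qquad k=1,2, \tag{1}$$

$$R_0+R_1+R_2+\max\{R_0,a_1,a_2\}<a_1+b_1+a_2+b_2-c. \tag{2}$$

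*Proof.* See Appendix A. □

**Remark 1.** *Taking the three terms of the maximum in turn shows that (2) is equivalent to*

$$\begin{aligned}
2R_0+R_1+R_2&<(a_1+b_1)+(a_2+b_2)-c,\\
R_0+R_1+R_2&<b_1+(a_2+b_2)-c,\\
R_0+R_1+R_2&<(a_1+b_1)+b_2-c.
\end{aligned}$$

*Together with (1), these are the five inequalities of the region $\mathcal R_2$ in [1]. The regions in [1, Theorems 1 and 3] are subsets of it.*

**Remark 2.** *If $b_1+b_2\le c$, the binning constraints in [1, Theorem 1] have no solution, although (1) and (2) may have one. A proof by elimination must treat such distributions separately. Appendix A needs no such case.*

The boundary of the region is needed in Section 4.

**Corollary 1.** *Theorem 1 remains true with weak inequalities in (1) and (2).*

*Proof.* We may assume that the triple is nonzero. If $a_k+b_k>0$ for both $k$, multiplying the triple by $\theta<1$ makes all the inequalities strict, and we let $\theta\to1$. If $a_k+b_k=0$ for some $k$, then $R_0=R_k=0$. For the other index $l$, (2) gives $R_l\le b_l\le I(X;Y_l|X_1)$. This rate is approached by a point-to-point code while the relay repeats a suitable letter. □

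We turn to the outer bound.

**Theorem 2** ([1, Theorem 4])**.** *For every triple in $\mathcal C$ there is a distribution $p(t,u,x_1,x,y_1,y_2)$, consistent with the channel and satisfying $(T,U)\to(X_1,X,Y_1)\to Y_2$, such that*

$$\begin{aligned}
R_0&\le\min\{a_1,a_2\},\\
R_0+R_2&\le I(T,U,X_1;Y_2),\\
R_0+R_1+R_2&\le\min\{a_1,a_2\}+I(U;Y_2|T,X_1)+I(X;Y_1|T,U,X_1),
\end{aligned} \tag{3}$$

*where again $a_1=I(T;Y_1|X_1)$ and $a_2=I(T,X_1;Y_2)$, and such that*

$$\begin{aligned}
R_0+R_1&\le I(X;Y_1|X_1),\\
R_0+R_2&\le I(X,X_1;Y_2),\\
R_0+R_1+R_2&\le I(X;Y_1,Y_2|X_1).
\end{aligned} \tag{4}$$

*Proof.* See Appendix B. □

### 3.1 The Inner Bound for Broadcast Channels

When $X_1$ is constant, Theorem 1 becomes [1, Theorem 5], which is also the textbook form of Marton's bound with a common message [6, Theorem 8.4]. Its union over distributions equals the Marton–Gel'fand–Pinsker region [16], which has recently been shown to be smaller than the capacity region for some channels [17]. In this case one block of the code in Appendix A suffices: the index $i$ is dropped, and both destinations use the rule of destination 1.

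## 4 Semideterministic Partially Cooperative RBCs

The channel is *semideterministic* if $Y_1$ is a function of $(X,X_1)$.

**Theorem 3** ([1, Theorem 8])**.** *For a semideterministic channel, $\mathcal C$ is the union over $p(t,u,x_1,x)\,p(y_1,y_2|x,x_1)$ of the triples that satisfy*

$$\begin{aligned}
R_0&\le\min\{a_1,a_2\},\\
R_0+R_1&\le H(Y_1|X_1),\\
R_0+R_2&\le I(T,U,X_1;Y_2),\\
R_0+R_1+R_2&\le\min\{a_1,a_2\}+I(U;Y_2|T,X_1)+H(Y_1|T,U,X_1).
\end{aligned}$$

*Proof.* For achievability, put $U_1=Y_1$ and $U_2=U$ in Corollary 1. Then $a_1+b_1=H(Y_1|X_1)$ and $b_1-c=H(Y_1|T,U,X_1)$. The second and third bounds are (1). By the first bound, the maximum in (2) is $\max\{a_1,a_2\}$, so the last bound is (2).

For the converse, apply Theorem 2. Because $Y_1$ is a function of $(X,X_1)$, the Markov chain there becomes $(T,U)\to(X,X_1)\to(Y_1,Y_2)$. For the same reason, $I(X;Y_1|X_1)=H(Y_1|X_1)$ and $I(X;Y_1|T,U,X_1)=H(Y_1|T,U,X_1)$. □

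## 5 Conclusions

We proved the inner and outer bounds of Liang and Kramer, and their semideterministic capacity theorem, from first principles. The inner bound consists of one constraint for each of the three nodes, and its three sum-rate inequalities correspond to the three possible values of a single cloud rate.

## Appendix

## A Proof of Theorem 1

Choose $\epsilon>0$ so that (1) holds with slack at least $\epsilon$ and (2) with slack at least $3\epsilon$. With $S=\max\{R_0,a_1,a_2\}$, set

$$M_k=\lceil2^{nR_k}\rceil\ \ (k=0,1,2),\qquad L=\lceil2^{n(S-R_0)}\rceil,$$

$$N_k=\lceil2^{n(a_k+b_k-R_0-R_k-\epsilon)}\rceil\ \ (k=1,2).$$

There will be $M=M_0L$ cloud labels, and $K_k=M_0M_kN_k$ satellites for destination $k$ per relay codeword. All the exponents are nonnegative, so rounding at most doubles each number. From $M\ge2^{nS}\ge2^{na_k}$ and (2), we get

$$K_k\le8\cdot2^{n(a_k+b_k-\epsilon)},\qquad \frac{K_k}{M}\le8\cdot2^{n(b_k-\epsilon)},\qquad \frac{L}{N_1N_2}\le2\cdot2^{-n(c+\epsilon)}. \tag{5}$$

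Boldface letters denote sequences of length $n$, and $p$ applied to sequences denotes the product law. We first describe one block. It begins with a label $i$ known to the source and the relay, and it produces the label $j$ for the next block.

*Random codebook generation:* Labels range over $[M_0]\times[L]$. Each draw below uses fresh randomness.

1. For each label $i$, draw $\mathbf x_1(i)\sim p(\mathbf x_1)$.

2. For each pair of labels $(i,j)$, draw $\mathbf t(i,j)\sim p(\mathbf t|\mathbf x_1(i))$. Call $\mathbf v(i,j)=(\mathbf x_1(i),\mathbf t(i,j))$ a *cloud center*.

3. For $k=1,2$, the book of destination $k$ has one *entry* for each index $(i,w_0,w_k,m_k)$, where $w_0\in[M_0]$, $w_k\in[M_k]$ and $m_k\in[N_k]$. The entry is a pair $(j_k,\mathbf u_k)$. Its label $j_k$ is uniform on $\{w_0\}\times[L]$, and its satellite is drawn as $\mathbf u_k\sim p(\mathbf u_k|\mathbf v(i,j_k))$.

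For a given $i$, the expected number of entries of book $k$ with a given label is

$$M_kN_k/L=K_k/M. \tag{6}$$

This number may be far below one.

*Encoding:* Given $i$ and $(w_0,w_1,w_2)$, each pair $(m_1,m_2)$ specifies two entries $(j_1,\mathbf u_1)$ and $(j_2,\mathbf u_2)$. Give the pair the weight

$$r(m_1,m_2)=L\cdot1\{j_1=j_2\}\,\frac{p(\mathbf u_1,\mathbf u_2|\mathbf v)}{p(\mathbf u_1|\mathbf v)\,p(\mathbf u_2|\mathbf v)},\qquad \mathbf v=\mathbf v(i,j_1). \tag{7}$$

The source selects a pair with probability proportional to its weight. Let $j$ be the common label of the two selected entries. The source sends $\mathbf x\sim p(\mathbf x|\mathbf v,\mathbf u_1,\mathbf u_2)$, and the relay sends $\mathbf x_1(i)$. If all weights are zero, we count an error, and the source chooses $j$ and $\mathbf x$ arbitrarily.

*Decoding:* The *likelihood* of an entry of book $k$ is $p(\mathbf y_k|\mathbf v',\mathbf u_k')$, where $\mathbf v'$ and $\mathbf u_k'$ are its cloud center and satellite. Ties count as errors.

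1. Destination 1 is given $i$. It picks the most likely entry of its book whose index begins with $i$. If this is the selected entry, it learns $(w_0,w_1)$ and $j$.

2. Destination 2 is given $j$. It picks the most likely entry of its book whose label is $j$. If this is the selected entry, it learns $(w_0,w_2)$ and $i$.

**Lemma 1.** *Let $E$ be the event that some weight is positive and both destinations pick the selected entries. Let $P$ be the joint law of the codebook, the encoder's choices and the outputs. Then $P(E)\to1$ as $n\to\infty$, uniformly in $i$ and the messages.*

*Proof.* We compare $P$ with a simpler law $Q$. Under $Q$, the cloud centers are drawn as before, and $(m_1,m_2)$ is uniform and independent of them. The two selected entries receive a common label $j$, uniform on $\{w_0\}\times[L]$, and satellites drawn jointly from $p(\mathbf u_1,\mathbf u_2|\mathbf v)$ with $\mathbf v=\mathbf v(i,j)$. The other entries, the input and the outputs are drawn as before. Put

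$$\mathcal F=(m_1,m_2,j,\mathbf v,\mathbf u_1,\mathbf u_2,\mathbf x,\mathbf y_1,\mathbf y_2).$$

Under $Q$, the sequences in $\mathcal F$ are i.i.d. according to $p$. Given $\mathcal F$, the rest of the codebook still follows rules 1–3.

*Decoding under $Q$.* Let $\Sigma_k$ be the sum of the likelihoods of the false entries examined by destination $k$. Put $q_1=p(\mathbf y_1|\mathbf x_1(i))$ and $q_2=p(\mathbf y_2)$. Given $\mathcal F$, there are two kinds of false entries.

- *Entries in the cloud $(i,j)$.* Such an entry has a fresh satellite, so its mean likelihood is $p(\mathbf y_k|\mathbf v)$. By (6), the expected number of these entries is at most $K_k/M$.

- *Entries in other clouds.* At destination 1, such an entry shares $\mathbf x_1(i)$ and has fresh $\mathbf t$ and $\mathbf u_1$. Its mean likelihood is $q_1$, and there are at most $K_1$ of them. At destination 2, it lies in a cloud $(i',j)$ with $i'\ne i$ and has fresh $\mathbf x_1$, $\mathbf t$ and $\mathbf u_2$. Its mean likelihood is $q_2$, and by (6) the expected number is at most $M\cdot K_2/M=K_2$.

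An error at destination $k$ requires $\Sigma_k\ge p(\mathbf y_k|\mathbf v,\mathbf u_k)$. By Markov's inequality, its probability given $\mathcal F$ is at most

$$K_k\,\frac{q_k}{p(\mathbf y_k|\mathbf v,\mathbf u_k)}+\frac{K_k}{M}\,\frac{p(\mathbf y_k|\mathbf v)}{p(\mathbf y_k|\mathbf v,\mathbf u_k)}. \tag{8}$$

By the law of large numbers, the normalized logarithms of the two likelihood ratios converge in probability to $-(a_k+b_k)$ and $-b_k$. By (5), the bound (8) tends to zero in probability. Hence $Q(E)\to1$.

*From $Q$ to $P$.* Given the cloud centers, (7) is the ratio of the joint law of two entries selected under $Q$ to the law of two independent entries. Let $Z$ be the average of all $N_1N_2$ weights. For a codebook $\mathcal B$ with $r(m_1,m_2)>0$, we therefore have

$$Q(\mathcal B,m_1,m_2)=P(\mathcal B)\,\frac{r(m_1,m_2)}{N_1N_2},\qquad P(\mathcal B,m_1,m_2)=P(\mathcal B)\,\frac{r(m_1,m_2)}{N_1N_2Z}.$$

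The input and outputs are generated in the same way under both laws. Thus $P=Q/Z$ on the support of $Q$.

Averaging (7) over either entry, drawn by rule 3 with the other entry and the cloud centers fixed, gives exactly 1. Every pair other than the selected one contains an unselected entry. It follows that

$$\mathsf E_Q[Z|\mathcal F]\le1+\rho,\qquad \rho=\frac{L}{N_1N_2}\,\frac{p(\mathbf u_1,\mathbf u_2|\mathbf v)}{p(\mathbf u_1|\mathbf v)\,p(\mathbf u_2|\mathbf v)}.$$

The normalized logarithm of the last ratio converges to $c$ in $Q$-probability, so $\rho\to0$ in $Q$-probability by (5). Fix $\delta>0$ and let $D=\{\rho\le\delta\}$. Since $1/z\ge2-z$ for $z>0$,

$$P(E)\ge\mathsf E_Q\!\left[\frac{1_{E\cap D}}{Z}\right]\ge2Q(E\cap D)-\mathsf E_Q[Z1_D]\ge2Q(E\cap D)-1-\delta.$$

The right side tends to $1-\delta$, and $\delta$ is arbitrary. None of the estimates depends on $i$ or on the messages. □

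*Joining the blocks:* Use $B$ blocks with independent codebooks and messages, starting from a fixed label $j^{(0)}$. Block $\beta$ begins with $i=j^{(\beta-1)}$ and produces $j=j^{(\beta)}$. The relay decodes each block when it ends and uses its estimate of $j^{(\beta)}$ in the next block.

After block $B$, the source and relay together send $j^{(B)}$ to destination 2, using a point-to-point code for the channel $(x,x_1)\to y_2$. The capacity of this channel is at least $a_2+b_2$, which is positive by (1). Since $M\le4\cdot2^{nS}$, a code of length $\kappa n$ has vanishing error probability, for an integer $\kappa$ independent of $n$ and $B$. Destination 2 then decodes the blocks in the order $B,B-1,\dots,1$, obtaining $j^{(\beta-1)}$ from $j^{(\beta)}$.

To bound the error probability, suppose first that each node is told the true labels it needs. The label $j^{(\beta-1)}$ is independent of the codebook of block $\beta$, so Lemma 1 applies to every block. For fixed $B$, the probability of any error, including one in the final phase, tends to zero. When no such error occurs, the actual system makes the same decisions. This follows by forward induction for the relay and then by backward induction for destination 2.

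By averaging, some realization of the codebooks and of the encoder's random choices gives a deterministic code with no larger error probability. Hence $\frac{B}{B+\kappa}(R_0,R_1,R_2)$ is achievable. Letting $B\to\infty$ proves the theorem. □

## B Proof of Theorem 2

Take a sequence of codes for an achievable triple, and write $\lesssim$ for an inequality that holds up to a term vanishing with $n$. Let $\tau$ be uniform on $[n]$ and independent of everything else, and let $X,X_1,Y_1,Y_2$ be the letters at time $\tau$. Define

$$G_m=(Y_1^{m-1},Y_{2,m+1}^n),\qquad G=(\tau,G_\tau),\qquad T=(W_0,G),\qquad U=W_2.$$

Then $X_1$ is a function of $T$, and $(Y_1,Y_2)$ follows the channel law given $(X,X_1)$. The pair $(W,Y_1^n)$ determines all inputs, and given this pair the $Y_{2m}$ are independent with laws $p(y_2|x_m,x_{1m},y_{1m})$. Since $(T,U)$ does not involve $Y_{2\tau}$, the chain $(T,U)\to(X_1,X,Y_1)\to Y_2$ holds.

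Let $Y$ stand for $Y_1$, $Y_2$ or $(Y_1,Y_2)$. The chain rule and memorylessness give

$$\tfrac1nH(Y^n|W)\ge H(Y|X,X_1). \tag{9}$$

The chain rule and the fact that $Y_1^{m-1}$ determines $X_{1m}$ give

$$\tfrac1nH(Y^n)\le\begin{cases}H(Y|X_1),&Y=Y_1\text{ or }(Y_1,Y_2),\\ H(Y),&Y=Y_2.\end{cases} \tag{10}$$

By Fano's inequality, the total rate of the messages decodable from $Y^n$ is $\lesssim\frac1nI(W;Y^n)$. Subtracting (9) from (10) therefore gives the three bounds (4), up to vanishing terms. For (3) we use the following identity.

**Lemma 2.** *For every function $A$ of the messages, there is a number $d(A)\ge0$ such that*

$$\tfrac1nH(Y_k^n|A)=H(Y_k|A,G)+d(A)\qquad\text{for both }k=1,2.$$

*Proof.* For each $m$, the chain rule gives

$$H(Y_1^m,Y_{2,m+1}^n|A)-H(Y_1^{m-1},Y_{2,m}^n|A)=H(Y_{1m}|A,G_m)-H(Y_{2m}|A,G_m).$$

Summed over $m$, the left side telescopes to $H(Y_1^n|A)-H(Y_2^n|A)$. So the difference $\frac1nH(Y_k^n|A)-H(Y_k|A,G)$ is the same for both $k$. It is nonnegative because $H(Y_{1m}|A,Y_1^{m-1})\ge H(Y_{1m}|A,G_m)$. □

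Put $d=d(W_0)$ and $d'=d(W_0,W_2)$. Using Fano's inequality, Lemma 2, (9), (10), and the fact that $T$ determines $X_1$, we obtain

$$\begin{aligned}
R_0&\lesssim\tfrac1nI(W_0;Y_k^n)\le a_k-d,\qquad k=1,2,\\
R_2&\lesssim\tfrac1nI(W_2;Y_2^n|W_0)=I(U;Y_2|T,X_1)+d-d',\\
R_1&\lesssim\tfrac1nI(W_1;Y_1^n|W_0,W_2)\le H(Y_1|T,U)+d'-H(Y_1|X,X_1)\\
&\le I(X;Y_1|T,U,X_1)+d'.
\end{aligned}$$

The first line gives the first bound in (3), since $d\ge0$. The sum of the first line for $k=2$ and the second line gives the second bound, since $d'\ge0$. The sum of all three inequalities gives the third bound.

It remains to pass to the limit. The right sides of (3) and (4) depend only on the law of $(X,X_1,Y_1)$ and on

$$H(Y_1|T),\quad H(Y_2|T),\quad H(Y_1|T,U),\quad H(Y_2|T,U),\quad H(Y_1|T,U,X).$$

Let $\nu=|\mathcal X||\mathcal X_1||\mathcal Y_1|$. For each $t$, Carathéodory's theorem lets us reweight $U$ onto at most $\nu+3$ values while preserving the law of $(X,X_1,Y_1)$ and the last three entropies, all conditioned on $T=t$. Relabel these values into a common alphabet. Then reweight $T$ onto at most $\nu+5$ values while preserving the law of $(X,X_1,Y_1)$ and all five entropies.

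Neither step changes the conditional laws given $(t,u)$. The Markov chain and the channel law are therefore preserved, and $T$ still determines $X_1$. The distributions now lie in a fixed compact set on which the bounds are continuous. A convergent subsequence gives (3) and (4) exactly, and the same compactness extends the conclusion to limits of achievable triples. □
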